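\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[The parabolic Muckenhoupt theorem]{A short proof of the parabolic Muckenhoupt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinnunen and Saari proved that the parabolic Muckenhoupt condition is equivalent to the weighted weak and strong type inequalities for the forward-in-time maximal operator, whatever positive time lags are used in the three statements. We give a short proof of this theorem. The strong type inequality is obtained directly from the dyadic maximal theorem, without covering lemmas or reverse H\"older inequalities. Independence of the time lag follows from the fact that the displacements allowed in the weight condition form an open semigroup.
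\end{abstract}

\maketitle

\section{Introduction}

There are two classical routes to Muckenhoupt's theorem on the Hardy--Littlewood maximal operator. The first one \cite{Muckenhoupt1972} goes through a weak type inequality, a reverse H\"older inequality and interpolation. The second one reaches the strong type inequality directly by means of weighted maximal functions, see \cite{CF1983}, \cite{HKN1983}, \cite{Jawerth1986}, \cite{Lerner2008} and \cite{Sawyer1982}.

Sawyer \cite{Sawyer1986} found the one-sided version of the theorem on the line, and partial extensions to higher dimensions were given in \cite{Berkovits2011}, \cite{FMRO2011}, \cite{LO2010} and \cite{Ombrosi2005}. Motivated by doubly nonlinear parabolic equations, Kinnunen and Saari \cite{KS2016} introduced weights and maximal operators on $\R^{n+1}$ for which time scales as the $p$th power of space, and the past is separated from the future by a lag. Their main result \cite[Theorem 5.4]{KS2016} is a complete analogue of Muckenhoupt's theorem in this setting.

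Their proof takes the first route, and each step is hard because the weights are not doubling. The lag is changed by constructing chains of rectangles. The weak type inequality rests on two covering lemmas modelled on \cite{FMRO2011}, and the reverse H\"older inequality on a Calder\'on--Zygmund decomposition and an iteration. Kinnunen and Myyryl\"ainen \cite{KM2024} streamlined the theory with an uncentered operator and a new proof of the reverse H\"older inequality. Further extensions are in \cite{KMYZ} and \cite{KYYZ}. To our knowledge, all existing proofs follow this scheme.

In this paper we prove the full theorem (Theorem \ref{thm:main}) by the second route. The parabolic maximal operator is dominated by finitely many dyadic operators which average over a rectangle $P$ and place the result on an earlier translate of $P$. The difficulty is that the translates of the subrectangles of a rectangle $S$ need not stay in $S$, and the dual weight $\sigma$ may be much larger just outside $S$. However, all but boundedly many of them stay in the triple $3S$. We therefore sort the rectangles by the size of
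\[
\frac{1}{\sigma(3P)}\int_P f ,
\]
and then $\sigma(3P)$ never has to be compared with $\sigma(P)$. The time lag leaves room for $3P$ in the weight condition. The other ingredient is Proposition \ref{prop:lag}, where a semigroup argument replaces the construction of chains. Apart from elementary measure theory, we use only the dyadic maximal theorem \eqref{eq:doob}.

Several ideas are borrowed. Lemma \ref{lemma:testing} adapts the argument by which Hunt, Kurtz and Neugebauer \cite{HKN1983} deduced Sawyer's testing condition from the Muckenhoupt condition, and Lemma \ref{lemma:dyadic} adapts the proof of Sawyer's two-weight theorem \cite{Sawyer1982}, see also \cite{Jawerth1986}. Division by the measure of an enlarged ball is familiar from nondoubling analysis \cite{NTV1998}, and testing conditions with enlarged cubes appear in \cite{HLS} and \cite{LS}. One-sided dyadic operators in several variables were studied by Ombrosi \cite{Ombrosi2005}. The mechanism behind Proposition \ref{prop:lag}, that many small steps cross a given spatial distance in little time when $p>1$, is the one used in \cite{KM2024}, \cite{KS2016} and \cite{Saari2016}.

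The closest work in the parabolic setting is that of Cruz-Uribe and Myyryl\"ainen \cite{CUM}. They use dyadic parabolic rectangles to prove a Sawyer type theorem without time lag, and they ask for a direct passage from the Muckenhoupt condition to their testing condition in the manner of \cite{HKN1983}. Our testing estimate differs from theirs by the enlargement, which is what makes it easy to verify.

\section{Notation}

The exponents $p,q\in(1,\infty)$ are fixed, and $q'=q/(q-1)$. Points of $\R^{n+1}$ are written as $(x,t)$ with $x\in\R^n$ and $t\in\R$. For sets $E$ and $F$ we put $F-E=\{z-y: y\in E,\ z\in F\}$.

A weight is a locally integrable function $w:\R^{n+1}\to(0,\infty)$. We always write $\sigma=w^{1-q'}$, so that $\sigma^{q-1}w=1$. Local integrability of $\sigma$ is not assumed. For a measurable function $f\geq0$ we write $f(E)=\int_E f$ and $f_E=f(E)/\abs{E}$, and we agree that $0\cdot\infty=0$.

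A \emph{similarity} of ratio $r>0$ is a map
\[
\Phi(x,t)=(x_0+rx,\ t_0+r^pt).
\]
Its Jacobian is $J_\Phi=r^{n+p}$. The similarities form a group, and those fixing the origin are called \emph{dilations}.

\section{Parabolic Muckenhoupt weights}

We first recall the definitions from \cite{KS2016}.

\begin{definition}
Let $Q(x,l)\subset\R^n$ be the open axis-parallel cube with center $x$ and side length $l$. The parabolic rectangle with center $(x,t)$ and side $l$ is $R=R(x,t,l)=Q(x,l)\times(t-l^p,t+l^p)$. For $\gamma\in(0,1)$, its lower and upper parts are
\begin{align*}
R^-(\gamma)&=Q(x,l)\times(t-l^p,t-\gamma l^p),\\
R^+(\gamma)&=Q(x,l)\times(t+\gamma l^p,t+l^p).
\end{align*}
We write $w\in A_q^+(\gamma)$ if
\[
[w]_{A_q^+(\gamma)}=\sup_R\, w_{R^-(\gamma)}\bigl(\sigma_{R^+(\gamma)}\bigr)^{q-1}<\infty .
\]
\end{definition}

It is convenient to allow arbitrary shapes in this condition.

\begin{definition}
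Given a weight $w$ and bounded measurable sets $E,F\subset\R^{n+1}$, let
\[
[E,F]=\sup_\Phi J_\Phi^{-q}\,w(\Phi E)\,\sigma(\Phi F)^{q-1},
\]
where $\Phi$ runs over all similarities. The pair $(E,F)$ is \emph{admissible} if $[E,F]<\infty$.
\end{definition}

The parabolic rectangles are the images of $R_0=R(0,0,1)$ under similarities, and hence
\begin{equation}\label{eq:aq}
[w]_{A_q^+(\gamma)}=(1-\gamma)^{-q}\,[R_0^-(\gamma),R_0^+(\gamma)] .
\end{equation}

\subsection{Properties of admissible pairs}
The quantity $[E,F]$ increases with $E$ and $F$, and $[\Phi E,\Phi F]=J_\Phi^q[E,F]$ for every similarity $\Phi$. Moreover, two admissible pairs can be composed:
\begin{equation}\label{eq:compose}
\abs{F_1\cap E_2}^q\,[E_1,F_2]\leq[E_1,F_1]\,[E_2,F_2].
\end{equation}
Indeed, H\"older's inequality on the set $\Phi(F_1\cap E_2)$ gives
\[
J_\Phi^q\,\abs{F_1\cap E_2}^q\leq w(\Phi E_2)\,\sigma(\Phi F_1)^{q-1},
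\]
and we multiply this by $J_\Phi^{-2q}w(\Phi E_1)\sigma(\Phi F_2)^{q-1}$.

These properties imply that neither the shapes nor the size of the lag matter.

\begin{proposition}\label{prop:lag}
Assume that there is an admissible pair $(U_0,V_0)$ of open sets with $(0,h)\in V_0-U_0$ for some $h>0$. Then every pair $(K,L)$ of compact sets with $L-K\subset\R^n\times(0,\infty)$ is admissible.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the union of the sets $V-U$ over all admissible pairs $(U,V)$ of open sets. Then $\Gamma$ is open and invariant under dilations, and so it contains $(0,1)$. By translation invariance, $z-y\in\Gamma$ if and only if $(y,z)\in U\times V$ for some admissible pair of open sets.

The set $\Gamma$ is closed under addition. Given $a,b\in\Gamma$, choose admissible pairs of open sets with $(-a,0)\in U_1\times V_1$ and $(0,b)\in U_2\times V_2$. Since $V_1\cap U_2$ is a neighborhood of the origin, \eqref{eq:compose} shows that $(U_1,V_2)$ is admissible. Thus $a+b\in\Gamma$.

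Let $x\in\R^n$, $t>0$ and let $m$ be a positive integer. A dilation takes $(x/m,t/m)$ to
\[
(m^{1/p-1}t^{-1/p}x,\ 1),
\]
which tends to $(0,1)$ as $m\to\infty$, because $p>1$. Hence $(x/m,t/m)\in\Gamma$ for large $m$. Adding $m$ copies of this point, we get $(x,t)\in\Gamma$.

It follows that the products $U\times V$ of admissible pairs of open sets cover the compact set $K\times L$. By the Lebesgue number lemma, we can cut $K$ and $L$ into finitely many Borel pieces $K_i$ and $L_j$ so small that each $K_i\times L_j$ lies in one such product. If each set has at most $s$ pieces, then
\[
[K,L]\leq s^q\max_{i,j}\,[K_i,L_j]<\infty. \qedhere
\]
\end{proof}

\section{Parabolic maximal operators}

\begin{definition}
For $\gamma\in(0,1)$ and a measurable function $f$, let
\[
M^{\gamma+}f(z)=\sup_R\,\abs{f}_{R^+(\gamma)},
\]
where $R$ runs over the parabolic rectangles with center $z$. The operator is of \emph{strong type} $(q,q)$ with the weight $w$ if it is bounded on $L^q(w)$. It is of \emph{weak type} $(q,q)$ with the weight $w$ if there is $B<\infty$ such that
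\begin{equation}\label{eq:weak}
w(\{M^{\gamma+}f>\lambda\})\leq\frac{B}{\lambda^q}\int\abs{f}^qw
\end{equation}
for all $f\in L^q(w)$ and $\lambda>0$.
\end{definition}

The usual test function shows that the weak type inequality implies the hypothesis of Proposition \ref{prop:lag}.

\begin{lemma}\label{lemma:necessity}
Let $\gamma\in(0,1)$ and $h=(1+\gamma)/2$. If \eqref{eq:weak} holds, then there is an admissible pair $(U,V)$ of open sets with $(0,h)\in V-U$.
\end{lemma}

\begin{proof}
Choose open balls $U$ and $V$, centered at the origin and at $(0,h)$, so small that $V-U\subset R_0^+(\gamma)$. Given a similarity $\Phi$ and $m>0$, let
\[
f=\min\{\sigma,m\}1_{\Phi V}\quad\text{and}\quad\lambda=J_\Phi^{-1}\int f\in(0,\infty).
\]
For $y\in U$, the rectangle $R=\Phi(y+R_0)$ has center $\Phi y$, and it satisfies $\Phi V\subset R^+(\gamma)$ and $\abs{R^+(\gamma)}<J_\Phi$. Thus $M^{\gamma+}f>\lambda$ on $\Phi U$. Since $f^qw\leq f$, inequality \eqref{eq:weak} gives
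\[
w(\Phi U)\Bigl(\int f\Bigr)^{q-1}\leq BJ_\Phi^q .
\]
Letting $m\to\infty$, we obtain $[U,V]\leq B$.
\end{proof}

\subsection{Dyadic rectangles}
For $k\in\Z$ let $\tau_k=2^{\lfloor kp\rfloor}$, and let $\D_k$ be the grid of translates of $[0,2^k)^n\times[0,\tau_k)$ by integer multiples of its side lengths. The ratio $\tau_{k+1}/\tau_k$ is an integer not less than $2$. Hence any two rectangles in $\D=\bigcup_k\D_k$ are nested or disjoint, and every side length at least doubles from $\D_k$ to $\D_{k+1}$.

For an arbitrary weight $w$, the dyadic maximal function
\[
\mathcal M_wg=\sup_{P\in\D}\frac{1_P}{w(P)}\int_P\abs{g}w
\]
satisfies Doob's inequality
\begin{equation}\label{eq:doob}
\norm{\mathcal M_wg}_{L^{q'}(w)}\leq q\,\norm{g}_{L^{q'}(w)} .
\end{equation}
We recall the reason. By monotone convergence, the supremum may be restricted to finitely many rectangles. The set $E_\lambda=\{\mathcal M_wg>\lambda\}$ is then a disjoint union of rectangles on which the weighted average exceeds $\lambda$, so that $\lambda w(E_\lambda)\leq\int_{E_\lambda}\abs{g}w$. One multiplies by $\lambda^{q'-2}$, integrates in $\lambda$ and applies H\"older's inequality.

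We write $3P$ for the half-open rectangle concentric with $P$ whose sides, including the temporal one, are three times as long. Note that $P\subset S$ implies $3P\subset3S$. For $v\in\Z^{n+1}$ and $P\in\D_k$, let $P_v\in\D_k$ be the translate of $P$ by the vector $-(2^kv_1,\dots,2^kv_n,\tau_kv_{n+1})$. The \emph{shifted dyadic maximal function} is
\[
M_vf=\sup_{P\in\D}\,\abs{f}_P\,1_{P_v}.
\]

\begin{lemma}\label{lemma:domination}
Let $\gamma\in(0,1)$. There is $N=N(p,\gamma)\geq3$ such that
\[
M^{\gamma+}f\leq\frac1{1-\gamma}\sum_{v\in\Lambda}M_vf,
\]
where $\Lambda=\{v\in\Z^{n+1}:\abs{v}_\infty\leq N,\ v_{n+1}\geq3\}$.
\end{lemma}

\begin{proof}
Let $R$ have center $z$ and side $l$, and let $k$ be the largest integer with $3\cdot2^{kp}\leq\gamma l^p$. Then $l/2^k$ and $l^p/\tau_k$ lie between $1$ and $6\cdot2^p/\gamma$. Each $P\in\D_k$ that meets $R^+(\gamma)$ determines a vector $v$ by the condition $z\in P_v$, and different rectangles give different vectors. The bounds above show that $\abs{v}_\infty\leq N(p,\gamma)$. Every point of $R^+(\gamma)$ is later than $z$ by more than $\gamma l^p\geq3\tau_k$, so $v_{n+1}\geq3$. Since $\abs{P}\leq l^{n+p}$, summation over these $P$ gives
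\[
\int_{R^+(\gamma)}\abs{f}\leq l^{n+p}\sum_{v\in\Lambda}M_vf(z).
\]
It remains to divide by $\abs{R^+(\gamma)}=(1-\gamma)l^{n+p}$.
\end{proof}

\section{Strong type inequalities}

In the next two lemmas we fix $v\in\Z^{n+1}$ and assume that, for some $A<\infty$,
\begin{equation}\label{eq:dyadicaq}
w(P_v)\,\sigma(3P)^{q-1}\leq A\abs{P}^q\quad\text{for all }P\in\D .
\end{equation}
Then $\sigma$ is locally integrable, and by H\"older's inequality so is every $f\in L^q(w)$. The constants $C$ depend only on $n$, $p$, $q$, $v$ and $A$. We begin with a testing estimate.

\begin{lemma}\label{lemma:testing}
Assume \eqref{eq:dyadicaq}. For every $S\in\D$, the function
\[
T_S=\sup_{P\in\D,\,P\subset S}\frac{\sigma(3P)}{\abs{P}}\,1_{P_v}
\]
satisfies $\int T_S^q\,w\leq C\sigma(3S)$.
\end{lemma}

\begin{proof}
Let $g=w^{-1}1_{3S}$. If $P_v\subset3S$, then \eqref{eq:dyadicaq} gives
\[
\Bigl(\frac{\sigma(3P)}{\abs{P}}\Bigr)^{q-1}\leq\frac{A\abs{P_v}}{w(P_v)}=\frac{A}{w(P_v)}\int_{P_v}gw\leq A\,\mathcal M_wg\quad\text{on }P_v .
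\]
By \eqref{eq:doob}, all these rectangles together contribute at most
\[
A^{q'}\int(\mathcal M_wg)^{q'}w\leq(qA)^{q'}\int g^{q'}w=(qA)^{q'}\sigma(3S).
\]

If $P\subset S$ lies $i$ generations below $S$ and $2^i\geq\abs{v}_\infty$, then in each direction $P$ is shifted by at most the side length of $S$, so that $P_v\subset3S$. Hence the number of remaining rectangles $P\subset S$ is bounded in terms of $n$, $p$ and $v$. By \eqref{eq:dyadicaq}, each of them contributes at most
\[
\Bigl(\frac{\sigma(3P)}{\abs{P}}\Bigr)^qw(P_v)\leq A\sigma(3P)\leq A\sigma(3S). \qedhere
\]
\end{proof}

The triple appears on both sides of the testing estimate. For this reason no doubling is needed to pass to general functions.

\begin{lemma}\label{lemma:dyadic}
Assume \eqref{eq:dyadicaq}. Then $\int(M_vf)^qw\leq C\int\abs{f}^qw$ for every $f\in L^q(w)$.
\end{lemma}

\begin{proof}
We may assume that $f\geq0$. By monotone convergence, it suffices to estimate $G=\max_{P\in\mathcal F}f_P1_{P_v}$, where $\mathcal F\subset\D$ is a finite family of rectangles with $f(P)>0$. For $j\in\Z$ let
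\[
\mathcal F_j=\{P\in\mathcal F:2^j\sigma(3P)<f(P)\leq2^{j+1}\sigma(3P)\},
\]
and let $\mathcal S_j$ consist of the maximal rectangles of $\mathcal F_j$. Each $P\in\mathcal F_j$ lies in some $S\in\mathcal S_j$, and then $f_P1_{P_v}\leq2^{j+1}T_S$. By Lemma \ref{lemma:testing},
\begin{equation}\label{eq:sum}
\int G^qw\leq\sum_j2^{(j+1)q}\sum_{S\in\mathcal S_j}\int T_S^q\,w\leq C\sum_j2^{jq}\sum_{S\in\mathcal S_j}\sigma(3S).
\end{equation}

Let $\Omega_j=\{f>2^{j-1}\sigma\}$. For $S\in\mathcal S_j$ we have
\[
2^j\sigma(3S)<f(S)\leq f(S\cap\Omega_j)+2^{j-1}\sigma(3S),
\]
and hence $2^{j-1}\sigma(3S)\leq f(S\cap\Omega_j)$. The rectangles in $\mathcal S_j$ are pairwise disjoint. Thus \eqref{eq:sum} and summation of a geometric series give
\[
\int G^qw\leq C\int f\sum_j2^{j(q-1)}1_{\Omega_j}\leq C\int f\Bigl(\frac f\sigma\Bigr)^{q-1}=C\int f^qw. \qedhere
\]
\end{proof}

We can now prove the theorem of Kinnunen and Saari \cite[Theorem 5.4]{KS2016}. As the lags are arbitrary, it contains their weak type characterization \cite[Theorem 4.7]{KS2016} as well.

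\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ and $\gamma_1,\gamma_2,\gamma_3\in(0,1)$. For a weight $w$ on $\R^{n+1}$, the following are equivalent:
\begin{itemize}
\item[(i)] $w\in A_q^+(\gamma_1)$;
\item[(ii)] $M^{\gamma_2+}$ is of weak type $(q,q)$ with the weight $w$;
\item[(iii)] $M^{\gamma_3+}$ is of strong type $(q,q)$ with the weight $w$;
\item[(iv)] every pair $(K,L)$ of compact sets with $L-K\subset\R^n\times(0,\infty)$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:aq} and Proposition \ref{prop:lag} with $h=1+\gamma_1$, (i) implies (iv). The converse follows by taking the closures of $R_0^-(\gamma_1)$ and $R_0^+(\gamma_1)$ for $K$ and $L$. Since strong type implies weak type, each of (ii) and (iii) implies (iv) by Lemma \ref{lemma:necessity} and Proposition \ref{prop:lag}.

It remains to show that (iv) implies the strong type inequality for $M^{\gamma+}$ for every $\gamma\in(0,1)$. By Lemmas \ref{lemma:domination} and \ref{lemma:dyadic}, we only have to check \eqref{eq:dyadicaq} for $v\in\Lambda$. Let $P\in\D_k$, and let $\Phi$ be the similarity of ratio $2^k$ for which
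\[
\Phi^{-1}P=[1,2)^n\times[\theta,2\theta),\qquad\theta=2^{-kp}\tau_k\in(\tfrac12,1].
\]
Since $\abs{v}_\infty\leq N$ and $v_{n+1}\geq3$, we have
\[
\Phi^{-1}P_v\subset K=[-N,N+2]^n\times[-N,-\tfrac12]
\]
and $\Phi^{-1}(3P)\subset L=[0,3]^{n+1}$. Also $J_\Phi\leq2\abs{P}$. Hence \eqref{eq:dyadicaq} holds with $A=2^q[K,L]$, which is finite by (iv).
\end{proof}

\begin{remark}
The bounds are uniform in the weight. Monotonicity, scaling, \eqref{eq:compose} and the last inequality in the proof of Proposition \ref{prop:lag} remain true when $[E,F]$ is replaced by its supremum over a family of weights, and nothing else was used in that proof. Taking the family of all $w$ with $[w]_{A_q^+(\gamma_1)}\leq B$, we see that the norm of $M^{\gamma_3+}$ on $L^q(w)$ is bounded in terms of $n$, $p$, $q$, $\gamma_1$, $\gamma_3$ and $B$.
\end{remark}

\begin{remark}
The same proof applies to the uncentered operator of \cite{KM2024}, where the supremum is over all $R$ with $z\in R^-(\gamma)$. The proof of Lemma \ref{lemma:domination} is valid for such points $z$. In Lemma \ref{lemma:necessity} one takes $U=R_0^-(\gamma)$, $V=R_0^+(\gamma)$, $h=1+\gamma$ and $R=\Phi R_0$.
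\end{remark}

\end{document}
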